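\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\FF}{\mathbb F}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\trk}{\operatorname{trk}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\argmin}{\operatorname{argmin}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\title{An Exponential Threshold for Tropical Flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a tropical linear space of rank $r$ and one of corank $k$, with finite Pl\"ucker coordinates on $n$ elements, are realizable over a common field. If $n>rk$, then a translate of the first lies in the second. We determine, up to a constant in the exponent, the threshold that replaces $rk$ when realizability is dropped. It is still $rk$ if $r=2$ or $k=2$, it is superlinear in $k$ if $r=3$, and in general it is $\binom{r+k}{r}^{\Theta(1)}$, which is exponential when $r=k$. The upper bound comes from an inequality between the tropical rank and the degree of an arbitrary tropical cycle. The lower bound comes from matroids built out of Ramsey colorings.
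\end{abstract}

\maketitle

\section{Introduction}

The flag variety $Fl(r,n-k;n)$ over a field $\FF$ has codimension $rk$ in $Gr(r;n)\times Gr(n-k;n)$. This number can be read off from the torus action. Given subspaces $L,L'\subseteq\FF^n$ of dimension $r$ and codimension $k$, the diagonal matrices $\tau$ with $\tau L\subseteq L'$ are the solutions of $rk$ linear equations in $n$ unknowns. A nonzero solution therefore exists once $n>rk$. Tropicalization turns $\tau$ into a translation. If $n>rk$ and no Pl\"ucker coordinate of $L$ or $L'$ vanishes, then some translate of $\trop(L)$ is contained in $\trop(L')$ (Remark~\ref{rem:realizable}).

Brandt, Eur and Zhang \cite{BEZ21} showed that inclusions between arbitrary tropical linear spaces are parameterized by the \textbf{flag Dressian}, which is cut out by the tropicalized quadratic equations of the flag variety. A basic problem is to find out how much of the geometry of the flag variety these equations retain. We study the dimension count above. For $r,k\geq2$, let
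\[
h(r,k):=\sup\left\{n\geq r+k\ \middle|\
\begin{matrix}\text{there are $\mu\in Dr(U_{r,n})$ and $\nu\in Dr(U_{n-k,n})$ such that}\\
\text{no translate of $\trop(\mu)$ is contained in $\trop(\nu)$}\end{matrix}\right\}.
\]
Thus, for $n>h(r,k)$, every point of $Dr(U_{r,n})\times Dr(U_{n-k,n})$ can be moved onto the flag Dressian by translating its first factor. One has $h(r,k)=h(k,r)\geq rk$, but the definition does not make it clear that $h(r,k)$ is finite.

\begin{maintheorem}\label{thm:A}
Let $2\leq r\leq k$.
\begin{enumerate}[label=(\alph*)]
\item The classical count holds for tropical lines: $h(2,k)=2k$.
\item It fails for tropical planes: $h(3,k)\geq c\,k^{4/3}$ for an absolute constant $c>0$.
\item For every $r\geq3$,
\[
\left\lfloor\Big(1+\sqrt{k/r}\Big)^{r/6}\right\rfloor\ \leq\ h(r,k)\ \leq\ (r+k-1)\binom{r+k-2}{r-1}.
\]
\end{enumerate}
In particular, $\big\lfloor\binom{r+k}{r}^{1/24}\big\rfloor\leq h(r,k)\leq\binom{r+k}{r}^2$ and $\lfloor2^{r/6}\rfloor\leq h(r,r)\leq r4^r$.
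\end{maintheorem}

\begin{eg}
Take $r=k=2$. For $n=4$, both spaces are tropical lines, and two lines with different tree shapes are not translates of each other. For $n=5$, Theorem~\ref{thm:A} says that every metric tree with five labeled leaves occurs as a tropical line in every tropical plane with finite Pl\"ucker coordinates. For larger $k$, the same is true of trees with $2k+1$ leaves and tropical linear spaces of corank $k$, whether or not the latter are realizable.
\end{eg}

The two thresholds are invariants of one variety. The Segre embedding of $\mathbb P^{r-1}\times\mathbb P^{k-1}$ spans a vector space of dimension $rk$, and it has degree $\binom{r+k-2}{r-1}$. Without realizability the degree is still available, and our main tool extracts a bound from it. For $X\subseteq\RR^E/\RR\one$, the \textbf{tropical rank} $\trk(X)$ is the largest size of a subset $S\subseteq E$ with the following property: there is a $t\in\RR^E$ such that each $e\in S$ is the unique minimal coordinate of $t+z$ for some $z\in X$. When $X$ is finite, this is the tropical rank of a matrix in the sense of \cite{DSS05}.

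\begin{maintheorem}\label{thm:B}
A tropical cycle $X\subseteq\RR^E/\RR\one$ with positive weights satisfies
\[
\trk(X)\leq(\dim X+1)\deg X.
\]
\end{maintheorem}

As an application, we measure how far tropical linear spaces are from having tensor products and symmetric powers. Segre and Veronese images are defined in \S\ref{subsec:cycles}. For realizable spaces, they lie in tropical linear spaces of ranks $rk$ and $\binom{r+d-1}{d}$, respectively.

\begin{maintheorem}\label{thm:C}
\hfill
\begin{enumerate}[label=(\roman*)]
\item For $r,k\geq2$, there are tropical linear spaces of ranks $r$ and $k$ whose Segre image lies in no tropical linear space of rank less than $h(r,k)$.
\item For $r\geq3$ and $d\geq2$, the largest tropical rank of the $d$-th Veronese image of a tropical linear space of rank $r$ is at least $\lfloor d^{\lfloor r/3\rfloor/2}\rfloor$ and at most $rd^{r-1}$.
\end{enumerate}
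\end{maintheorem}

For instance, a tropical linear space can carry a number of tropically independent quadratic monomials that is exponential in its rank. Our results stop short of exact values when $\min(r,k)\geq3$. We determine neither the base of the exponential in Theorem~\ref{thm:A} nor the smallest pair $(r,k)$ with $h(r,k)>rk$.

\subsection{Previous works}
The description of inclusions by tropical incidence relations is due to \cite{Haq12} for loopless matroids and to \cite{BEZ21} in general. In \cite{Wan24}, several statements of classical incidence geometry were shown to fail for tropical linear spaces. In \cite{Eur26}, a partial flag was constructed that has no completion. We are not aware of an earlier study of $h(r,k)$.

The failure of tensor products for matroids goes back to \cite{LV81}. It was applied to tropical ideals in \cite{DR21} and related to representability over skew fields in \cite{BGI25}. Closest to our lower bound is \cite{Alo98}, where a graph and its complement are given low-dimensional representations over fields of two different characteristics. Through Proposition~\ref{prop:flats} below, that construction gives $h(r,r)\geq r^{\Omega(\log r/\log\log r)}$. Our exponential bound combines the random colorings of \cite{Erd47} with a truncated rank function modeled on the one in \cite{BH11}.

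The passage from the absence of a tropical dependence to a certificate of independence, used in Proposition~\ref{prop:criterion}, is known \cite{DSS05,AGG12}; we include a short proof. Counting the points where a minimum changes, as we do on tropical lines, is a familiar technique in the study of tropical independence on curves \cite{JP14}.

\subsection{Organization}
Section~\ref{sec:prelim} collects background on valuated matroids and tropical cycles. In \S\ref{sec:upper}, we express $h(r,k)$ through tropical rank, and prove Theorem~\ref{thm:B} and all the upper bounds. In \S\ref{sec:lower}, we construct matroids with prescribed flats and complete the proofs of Theorems~\ref{thm:A} and~\ref{thm:C}.

\subsection{Notation}
We use the min convention, with $\TT=\RR\cup\{\infty\}$. A minimum equal to $\infty$ counts as being attained twice. The indicator vector of a subset $S$ of a finite set $E$ is $\be_S$, and $\one=\be_E$. A vector and its class in $\RR^E/\RR\one$ are denoted by the same letter, and $\argmin z\subseteq E$ is the set of minimal coordinates of $z$. We write $[n]=\{1,\ldots,n\}$, and $X+Y$ denotes a Minkowski sum.

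\section{Preliminaries}\label{sec:prelim}

In \S\ref{subsec:valuated}, we recall the incidence relations in a form that is symmetric in the two spaces. In \S\ref{subsec:cycles}, we recall the intersection theory needed for Theorem~\ref{thm:B}. General references are \cite{Spe08} and \cite{MS15}.

\subsection{Valuated matroids and their flags}\label{subsec:valuated}

Let $\mu\colon\binom{[n]}{r}\to\TT$ be a loopless valuated matroid. Its \textbf{tropical linear space} is
\[
\trop(\mu)=\left\{x\in\RR^n/\RR\one\ \middle|\ \min_{e\in S}\big(\mu(S\setminus e)+x_e\big)\text{ is attained twice for all }S\in\tbinom{[n]}{r+1}\right\}.
\]
It has \textbf{rank} $r$, \textbf{corank} $n-r$, and dimension $r-1$. We write $\mu\in Dr(U_{r,n})$ if all values of $\mu$ are finite. The dual of $\mu$ is $\mu^*(B)=\mu([n]\setminus B)$. For $w\in\RR^n$, put
\[
\mu^w(B)=\mu(B)+\sum_{e\in B}w_e.
\]
Then $\trop(\mu^w)=w+\trop(\mu)$, and the sets minimizing $\mu^w$ are the bases of a matroid.

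For $\mu\in Dr(U_{r,n})$, each $(r-1)$-subset $I$ gives a \textbf{cocircuit} $c\in\TT^n$, with $c_e=\mu(I\cup e)$ for $e\notin I$ and $c_e=\infty$ for $e\in I$.

\begin{prop}\label{prop:incidence}
Let $n\geq r+k$, let $\mu\in Dr(U_{r,n})$ and $\nu\in Dr(U_{n-k,n})$, and put $\kappa=\nu^*$. For $t\in\RR^n$, the following are equivalent:
\begin{enumerate}
\item $t+\trop(\mu)\subseteq\trop(\nu)$, that is, $(\mu^t,\nu)$ is a point of the flag Dressian;
\item the minimum of $t+c+c'$ is attained twice for all cocircuits $c$ of $\mu$ and $c'$ of $\kappa$;
\item the minimum of $t+x+y$ is attained twice for all $x\in\trop(\mu)$ and $y\in\trop(\kappa)$.
\end{enumerate}
\end{prop}

\begin{proof}
Condition (2) lists the tropical incidence-Pl\"ucker relations for $(\mu^t,\nu)$, so it is equivalent to (1) by \cite[Theorem A]{BEZ21}. By \cite[Theorem B]{BEZ21}, the closure of a tropical linear space in tropical projective space is the tropical span of its cocircuits. The set of vectors whose minimum is attained twice is closed, and it is stable under tropical linear combinations. Hence (2) and (3) are equivalent.
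\end{proof}

Condition (3) is symmetric in $\mu$ and $\kappa$, which shows that $h(r,k)=h(k,r)$.

\begin{lem}\label{lem:basis}
Let $\kappa$ be a loopless valuated matroid of rank $k$ on $[n]$, and let $w\in\RR^n$ and $y\in\trop(\kappa)$. If $\argmin(w+y)=\{e\}$, then $e$ belongs to every basis minimizing $\kappa^w$. In particular, $\trk(\trop(\kappa))\leq k$.
\end{lem}

\begin{proof}
Suppose that a minimizing basis $B$ avoids $e$, and put $S=B\cup e$. Among the numbers $\kappa^w(S\setminus f)+(w+y)_f$ for $f\in S$, the one with $f=e$ is strictly the smallest. This contradicts $w+y\in\trop(\kappa^w)$.
\end{proof}

\subsection{Tropical cycles and their degrees}\label{subsec:cycles}

In this paper, a \textbf{tropical cycle} is a finite, pure, balanced polyhedral complex with rational slopes and positive integer weights. Two cycles \textbf{meet transversally} if, whenever a cell of one meets a cell of the other, the directions of the two cells span the ambient space. In that case their intersection is the support of their stable intersection. It is therefore empty or a tropical cycle of the expected dimension \cite[\S3.6]{MS15}.

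Let $\Lambda_D\subseteq\RR^E/\RR\one$ be the fan of all $z$ with $|\argmin z|\geq D+1$, with weights one. The \textbf{degree} of a $D$-dimensional cycle $X$ is the total weight of its stable intersection with $\Lambda_D$. It does not change when $X$ is translated, and tropical linear spaces have degree one. The degree is also the total weight of the intersection product $\varphi^D\cdot X$ of \cite{AR10}, where $\varphi(z)=z_{e_0}-\min_ez_e$ for any fixed $e_0\in E$. See \cite{Kat12} for the agreement of these two intersection products.

\begin{lem}\label{lem:pointed}
A nonempty tropical cycle contained in a pointed polyhedral cone has dimension zero.
\end{lem}

\begin{proof}
Suppose that the dimension is positive. After cutting with generic rational affine hyperplanes that meet the cycle, we may assume that it is one. Choose a linear function that is positive on the cone away from the origin and nonconstant on every edge of the cycle. It attains its minimum on the cycle at a vertex, and it increases along every edge leaving that vertex. This violates the balancing condition.
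\end{proof}

The \textbf{Segre image} of $X\subseteq\RR^E/\RR\one$ and $Y\subseteq\RR^{E'}/\RR\one$ is the image of $X\times Y$ under $s(x,y)=(x_e+y_f)_{(e,f)\in E\times E'}$. The $d$-th \textbf{Veronese image} of $X$ is its image under $v_d(x)=(\sum_e\alpha_ex_e)_\alpha$, where $\alpha$ runs over the nonnegative integer vectors with sum $d$. Both maps are injective integral linear maps, so they push tropical cycles forward to tropical cycles of the same dimension.

\begin{lem}\label{lem:degrees}
Let $X$ and $Y$ be tropical linear spaces of ranks $r$ and $k$. Their Segre image has degree $\binom{r+k-2}{r-1}$, and the $d$-th Veronese image of $X$ has degree $d^{r-1}$.
\end{lem}

\begin{proof}
Up to linear functions, we have $\varphi(s(x,y))=\varphi(x)+\varphi(y)$ and $\varphi(v_d(x))=d\varphi(x)$. By the projection formula \cite{AR10}, the two degrees are the total weights of
\[
\big(\varphi(x)+\varphi(y)\big)^{r+k-2}\cdot(X\times Y)
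\qquad\text{and}\qquad
d^{r-1}\varphi^{r-1}\cdot X.
\]
For dimension reasons, only the term $\varphi(x)^{r-1}\varphi(y)^{k-1}$ of the binomial expansion contributes to the first. The claim follows because $\deg X=\deg Y=1$.
\end{proof}

\section{Tropical rank and upper bounds}\label{sec:upper}

We convert the translation problem into a question about tropical rank in \S\ref{subsec:criterion}. We prove Theorem~\ref{thm:B} and deduce the general upper bounds in \S\ref{subsec:degree}, and we treat tropical lines in \S\ref{subsec:lines}.

\subsection{A criterion for the existence of a translate}\label{subsec:criterion}

Let $\mu$, $\nu$ and $\kappa=\nu^*$ be as in Proposition~\ref{prop:incidence}. Let $A\subseteq\TT^n$ be the finite set of sums $c+c'$ of a cocircuit of $\mu$ and a cocircuit of $\kappa$. Each $a\in A$ has at most $r+k-2$ infinite coordinates, and hence at least two finite ones. We call $t\in\TT^n\setminus\{(\infty,\ldots,\infty)\}$ a \textbf{solution} if the minimum of $t+a$ is attained twice for every $a\in A$.

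\begin{prop}\label{prop:criterion}
No translate of $\trop(\mu)$ is contained in $\trop(\nu)$ if and only if
\[
\trk\big(\trop(\mu)+\trop(\kappa)\big)=n.
\]
\end{prop}

We first show that infinite coordinates of a solution can be removed.

\begin{lem}\label{lem:finite}
If there is a solution, then there is a solution in $\RR^n$.
\end{lem}

\begin{proof}
Let $t$ be a solution, let $S=\{e\mid t_e<\infty\}$, and fix $e\in S$. Suppose that $|S|\leq r+k-1$. Then $S\setminus e$ is covered by an $(r-1)$-subset and a $(k-1)$-subset of $[n]\setminus e$. For the corresponding $a\in A$, the vector $t+a$ has exactly one finite coordinate, which is impossible. Hence $|S|\geq r+k$, and the minimum of $t+a$ is finite for every $a\in A$. Replacing the infinite coordinates of $t$ by a large real number then gives another solution.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Suppose that the tropical rank is $n$. Choose $t^0\in\RR^n$ and points $z^e$ of the Minkowski sum with $\argmin(t^0+z^e)=\{e\}$ for all $e\in[n]$. Given $t\in\RR^n$, pick $e\in\argmin(t-t^0)$. Then $\argmin(t+z^e)=\{e\}$, so $t$ violates condition (3) of Proposition~\ref{prop:incidence}.

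Conversely, suppose that no translate is contained in $\trop(\nu)$. By Proposition~\ref{prop:incidence} and Lemma~\ref{lem:finite}, there is no solution. Define continuous functions $\Phi_e\colon\TT^n\to\TT$ by
\[
\Phi_e(t)=\max_{a\in A,\ a_e<\infty}\Big(\min_{f\neq e}(t_f+a_f)-a_e\Big).
\]
We have $\Phi_e(t)>t_e$ exactly when $e$ is the unique minimal coordinate of some $t+a$. There is also a constant $C\geq0$ such that $\Phi_e(t)\geq\min t-C$ for all $e$ and $t$.

For $R>0$, put $\Psi_e(t)=\min(\Phi_e(t),R)$ and $Q=\{t\in[0,R+C]^n\mid\min t=0\}$. The set $Q$ maps homeomorphically onto a polytope in $\RR^n/\RR\one$, and $t\mapsto\Psi(t)-(\min\Psi(t))\one$ maps $Q$ to itself. By Brouwer's theorem, there are $t^R\in Q$ and $\lambda_R\in\RR$ with
\[
\Psi(t^R)=t^R+\lambda_R\one.
\]
Suppose that $\lambda_R\leq0$ for all $R$. Then $\min(\Phi_e(t^R),R)\leq t^R_e$ for all $e$ and $R$. A limit point $t\in[0,\infty]^n$ of the $t^R$ as $R\to\infty$ satisfies $\min t=0$ and $\Phi_e(t)\leq t_e$ for all $e$. It is thus a solution, a contradiction.

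Hence $\lambda_R>0$ for some $R$, and $\Phi_e(t^R)>t^R_e$ for all $e$. So every $e$ is the unique minimal coordinate of $t^R+c+c'$ for some pair of cocircuits. This remains true when $c$ and $c'$ are replaced by sufficiently close points of $\trop(\mu)$ and $\trop(\kappa)$. The tropical rank is therefore $n$.
\end{proof}

\begin{rem}\label{rem:realizable}
Suppose that $\mu$ and $\nu$ are realized by subspaces $L$ and $L'$ over one valued field, and that $n>rk$. Choose $\tau\neq0$ with $\sum_e\tau_eu_ev_e=0$ for all $u\in L$ and $v\in(L')^\perp$. The cocircuits of $\mu$ and $\kappa$ are valuations of such vectors $u$ and $v$, up to additive constants. So the valuation of $\tau$ is a solution, and by Lemma~\ref{lem:finite} a translate of $\trop(\mu)$ lies in $\trop(\nu)$.
\end{rem}

\subsection{Tropical rank is bounded by degree}\label{subsec:degree}

Classically, a reduced projective variety of pure dimension $D$ and degree $\delta$ spans a vector space of dimension at most $(D+1)\delta$. Theorem~\ref{thm:B} is the tropical counterpart of this fact. Its proof uses the balancing condition in place of linear algebra.

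\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $D=\dim X$. Choose $t$ and a set $S_0$ of size $\trk(X)$ as in the definition of tropical rank. For nonempty $S\subseteq E$, let
\[
W_S=\{z\in\RR^E/\RR\one\mid z_e=z_f\text{ for all }e,f\in S\},
\]
a linear subspace of codimension $|S|-1$. The defining property of $t$ is preserved by small perturbations, so we may assume that $t+X$ meets every $W_S$ transversally. We replace $X$ by $t+X$, so that $t=0$. Each $X\cap W_S$ is now empty or a tropical cycle of dimension $D+1-|S|$.

Every cone of $\Lambda_D$ spans one of the subspaces $W_S$, so $X$ also meets $\Lambda_D$ transversally. Hence $X\cap\Lambda_D$ consists of at most $\deg X$ points, each with exactly $D+1$ minimal coordinates. It suffices to show that every $e\in S_0$ is a minimal coordinate of one of these points.

Among the sets $\argmin z$ with $z\in X$ that contain $e$, let $S$ be maximal under inclusion. By maximality,
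\[
Y:=\{z\in X\cap W_S\mid z_f\geq z_e\text{ for all }f\notin S\}
=\{z\in X\cap W_S\mid z_f>z_e\text{ for all }f\notin S\}.
\]
Thus $Y$ is nonempty, closed and open in $X\cap W_S$. It is a union of connected components of that cycle, so it is itself a tropical cycle of dimension $D+1-|S|$. It lies in the cone generated by $\{\be_f\mid f\notin S\}$, which is pointed in $\RR^E/\RR\one$ because $S\neq\emptyset$. Lemma~\ref{lem:pointed} gives $|S|=D+1$. Any point of $Y$ then lies in $X\cap\Lambda_D$ and has $e$ as a minimal coordinate.
\end{proof}

Forgetting coordinates cannot increase tropical rank. Indeed, only finitely many points are needed to certify the rank of a projection, and one can extend $t$ by a large value on the forgotten coordinates. The Minkowski sum $X+Y$ is the projection of the Segre image to the coordinates $(e,e)$, so
\begin{equation}\label{eq:projection}
\trk(X+Y)\leq\trk\big(s(X\times Y)\big).
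\end{equation}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:A}(c) and~\ref{thm:C}(ii), and of Theorem~\ref{thm:C}(i)]
Suppose that no translate of $\trop(\mu)$ lies in $\trop(\nu)$. Let $Z$ be the Segre image of $\trop(\mu)$ and $\trop(\nu^*)$, which has dimension $r+k-2$. Proposition~\ref{prop:criterion}, inequality \eqref{eq:projection}, Theorem~\ref{thm:B} and Lemma~\ref{lem:degrees} give
\[
n\leq\trk(Z)\leq(r+k-1)\binom{r+k-2}{r-1}.
\]
This bounds $h(r,k)$. For a pair with $n=h(r,k)$, Lemma~\ref{lem:basis} shows that any tropical linear space containing $Z$ has rank at least $h(r,k)$. Finally, the $d$-th Veronese image of a tropical linear space of rank $r$ has dimension $r-1$ and degree $d^{r-1}$, so its tropical rank is at most $rd^{r-1}$.
\end{proof}

\subsection{Tropical lines}\label{subsec:lines}

For $r=2$, the degree bound is quadratic in $k$. A direct count on the tree recovers the classical value.

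\begin{thm}\label{thm:lines}
If $\mu$ and $\kappa$ are loopless valuated matroids on $[n]$ of ranks $2$ and $k$, then
\[
\trk\big(\trop(\mu)+\trop(\kappa)\big)\leq2k.
\]
Consequently, $h(2,k)\leq2k$.
\end{thm}

\begin{proof}
The line $T=\trop(\mu)$ is a tree. At each of its points, the outgoing directions are $\be_{F_1},\ldots,\be_{F_m}$ for a partition $F_1\sqcup\cdots\sqcup F_m$ of $[n]$. We give $T$ a polyhedral structure with at least one vertex.

Let $t$ and $S_0$ realize the tropical rank. For $x\in T$, call a basis \emph{optimal at $x$} if it minimizes $\kappa^{t+x}$. After perturbing $t$, we may assume that
\begin{itemize}
\item no two bases have the same value of $\kappa^{t+x}$ when $x$ is a vertex of $T$, and
\item no three bases have the same value of $\kappa^{t+x}$ at any $x\in T$.
\end{itemize}
The second assumption is possible because three distinct $0/1$-vectors are never collinear, so that a threefold tie has codimension two. By Lemma~\ref{lem:basis}, every element of $S_0$ lies in a basis that is optimal at some point of $T$.

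The optimal basis is unique away from finitely many points in the interiors of edges, which we call \emph{breaks}. At a break there are exactly two optimal bases. They are the bases of a matroid, so they differ by a single exchange. Let $b$ be the number of breaks. As we move outward from a fixed vertex of $T$, each break introduces at most one new element. Hence $|S_0|\leq k+b$, and it remains to prove that $b\leq k$.

Subdivide $T$ at the breaks, and let $V$ be the resulting number of vertices. The interior of each edge now has a single optimal basis $B$. If the edge leaves a vertex in direction $\be_F$, assign the label $|B\cap F|$ to this vertex-edge pair.

At an original vertex, all adjacent edges have the same optimal basis, so the labels sum to $k$. At a break, let $B$ and $B'$ be optimal before and after we cross it in direction $\be_F$. The values of $B$ and $B'$ grow with slopes $|B\cap F|$ and $|B'\cap F|$, so $|B'\cap F|=|B\cap F|-1$. The two labels at the break therefore sum to $|B'\cap F|+|B\setminus F|=k-1$. The sum of all labels is thus $kV-b$.

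On the other hand, $T$ has $V-1$ bounded edges, and the two labels on each of them sum to $k$. The labels on the unbounded edges are nonnegative. Hence $kV-b\geq k(V-1)$, that is, $b\leq k$. The last assertion follows from Proposition~\ref{prop:criterion}.
\end{proof}

\section{Matroids with prescribed flats and lower bounds}\label{sec:lower}

In \S\ref{subsec:flats}, we reduce the lower bounds to a covering property of flats. In \S\ref{subsec:free}, we show that a set family with no large complete bipartite incidence pattern consists of flats of a matroid of small rank. We apply this to projective planes and random colorings in \S\ref{subsec:colorings}.

\subsection{From matroids to points of the Dressian}\label{subsec:flats}

\begin{lem}\label{lem:corank}
Let $M$ be a loopless matroid on $[n]$ of rank at most $r$, where $r\leq n$. Then there is a $\mu\in Dr(U_{r,n})$ such that $\be_F\in\trop(\mu)$ for every flat $F$ of $M$.
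\end{lem}

\begin{proof}
The elongation of $M$ to rank $r$ has rank function $S\mapsto\min(|S|,\rk(S)+r-\rk([n]))$. It is loopless, and every flat of $M$ remains a flat. So we may assume that $M$ has rank $r$. Then $\mu(B)=r-\rk(B)$ is a valuated matroid with finite values \cite[\S4]{Spe08}.

Let $F$ be a flat and let $S$ be an $(r+1)$-subset. Let $Z$ be the union of the circuits contained in $S$, so that $|Z|\geq2$. For $e\in S$, the quantity $\mu(S\setminus e)+(\be_F)_e$ equals $r-\rk(S)$, plus one if $e\notin Z$, plus one if $e\in F$. If $Z\subseteq F$, the minimum is attained at every element of $Z$. Otherwise it is attained at every element of $Z\setminus F$. That set has at least two elements, because a circuit cannot have exactly one element outside a flat.
\end{proof}

\begin{prop}\label{prop:flats}
Let $r,k\geq2$, and let $M$ and $N$ be matroids on $[n]$ of ranks at most $r$ and $k$. Suppose that for each $i\in[n]$ there are flats $F_i$ of $M$ and $G_i$ of $N$ with
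\[
F_i\cup G_i=[n]\setminus i.
\]
Then $h(r,k)\geq n$. Moreover, $h(r,k)\geq rk$.
\end{prop}

\begin{proof}
First suppose that $n\geq r+k$. Both matroids are loopless, since $i$ lies outside $F_i$ and $G_i$. Let $\mu\in Dr(U_{r,n})$ and $\kappa\in Dr(U_{k,n})$ be obtained from $M$ and $N$ by Lemma~\ref{lem:corank}. The point $\be_{F_i}+\be_{G_i}$ of $\trop(\mu)+\trop(\kappa)$ has $i$ as its unique minimal coordinate. So this Minkowski sum has tropical rank $n$, and Proposition~\ref{prop:criterion} gives $h(r,k)\geq n$.

Now take the ground set $[r]\times[k]$, which has $rk\geq r+k$ elements. Let $M$ be the direct sum of the uniform matroids of rank one on the rows, and define $N$ in the same way from the columns. The complements of the row and of the column through $i$ are flats with the required property. Hence $h(r,k)\geq rk$. This also settles the case $n<r+k$.
\end{proof}

Together with Theorem~\ref{thm:lines}, this proves Theorem~\ref{thm:A}(a).

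\begin{rem}\label{rem:ramsey}
The hypothesis of Proposition~\ref{prop:flats} forces $n$ to be smaller than the Ramsey number $R(r+1,k+1)$. To see this, color a pair $j<i$ red if $j\in F_i$, and blue otherwise. In a red clique, no element lies in the $M$-closure of the earlier ones, so the clique is independent in $M$. Likewise, a blue clique is independent in $N$. The next theorem provides a partial converse.
\end{rem}

\subsection{Prescribing flats in small rank}\label{subsec:free}

\begin{thm}\label{thm:free}
Let $a\geq1$, and let $H_1,\ldots,H_m$ be subsets of a finite set $E$. Suppose that $|\bigcap_{i\in I}H_i|\leq a$ for every $I\subseteq[m]$ with $|I|=a+1$. Then there is a matroid on $E$ of rank at most $3a$ in which every $H_i$ is a flat.
\end{thm}

The idea is to treat any $a$ of the sets as hyperplanes in general position, and to impose nothing on the deeper intersections, which are small enough to be independent.

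\begin{proof}
For each $i$, add $3a$ new elements to the ground set that belong to $H_i$ and to no other $H_j$. This preserves the hypothesis. Flats restrict to flats under deletion, so it suffices to treat the enlarged family, for which we keep the same notation. Write $H_I=\bigcap_{i\in I}H_i$, with $H_\emptyset=E$, and define
\[
g_I(S)=3a-|I|+|S\setminus H_I|,
\qquad
\rho(S)=\min\Big(|S|,\ \min_{|I|\leq a}g_I(S)\Big).
\]
The function $\rho$ is integer-valued and nondecreasing, with $0\leq\rho(S)\leq|S|$ and $\rho(E)\leq g_\emptyset(E)=3a$. To show that it is submodular, we need two inequalities.

The first is
\begin{equation}\label{eq:deep}
\rho(S)\leq g_I(S)\quad\text{whenever }|I|\leq2a.
\end{equation}
For $|I|\leq a$, this holds by definition. For $a<|I|\leq2a$, we have $|H_I|\leq a\leq3a-|I|$, and so $\rho(S)\leq|S|\leq|H_I|+|S\setminus H_I|\leq g_I(S)$.

The second is
\begin{equation}\label{eq:uncross}
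g_{I\cap J}(S\cup S')+g_{I\cup J}(S\cap S')\leq g_I(S)+g_J(S').
\end{equation}
The constant terms agree, so we compare the contributions of a single element, using $H_{I\cap J}\supseteq H_I\cup H_J$ and $H_{I\cup J}=H_I\cap H_J$. An element of $S\setminus S'$ contributes to the left side only if it lies outside $H_{I\cap J}$, and then it lies outside $H_I$. Elements of $S'\setminus S$ are handled symmetrically. An element of $S\cap S'$ contributes two to the left side only if it lies outside both $H_I$ and $H_J$, and it contributes one only if it lies outside at least one of them. This proves \eqref{eq:uncross}.

If $\rho(S)=g_I(S)$ and $\rho(S')=g_J(S')$ with $|I|,|J|\leq a$, then \eqref{eq:deep} and \eqref{eq:uncross} give
\[
\rho(S\cup S')+\rho(S\cap S')\leq\rho(S)+\rho(S').
\]
Otherwise we may assume that $\rho(S)=|S|$. Adding an element increases $\rho$ by at most one, so $\rho(S\cup S')\leq\rho(S')+|S\setminus S'|$. Since $\rho(S\cap S')\leq|S\cap S'|$, the same inequality follows. Thus $\rho$ is the rank function of a matroid.

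Finally, $\rho(H_i)\leq g_{\{i\}}(H_i)=3a-1$. Let $e\notin H_i$ and put $S=H_i\cup e$. Then $|S|\geq3a$ and $g_\emptyset(S)=g_{\{i\}}(S)=3a$. If $|I|\leq a$ and $I$ contains some $j\neq i$, then $S\setminus H_I$ contains the $3a$ elements added to $H_i$, so $g_I(S)\geq5a$. Hence $\rho(S)=3a>\rho(H_i)$, and $H_i$ is a flat.
\end{proof}

\subsection{Projective planes and random colorings}\label{subsec:colorings}

\begin{proof}[Proof of Theorem~\ref{thm:A}(b)]
Let $q$ be a prime power, and let $M$ be the projective plane over $\FF_q$, a matroid of rank three on $n=q^2+q+1$ points. The bipartite graph of non-incident point-line pairs is regular, so it has a perfect matching. We may therefore list the lines as $F_1,\ldots,F_n$ with $i\notin F_i$. Put $G_i=[n]\setminus(F_i\cup i)$.

The line-point incidence matrix $P$ has all row and column sums equal to $q+1$, and $PP^{\mathsf T}=q\,\mathrm{Id}+\one\one^{\mathsf T}$. It therefore has norm $\sqrt q$ on the orthogonal complement of $\one$. If a nonempty set $I$ of lines and a nonempty set $J$ of points have no incidences, then
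\[
0=\be_I^{\mathsf T}P\be_J\geq\frac{(q+1)|I||J|}{n}-\sqrt{q|I||J|}.
\]
It follows that $\sqrt{|I||J|}\leq\sqrt q\,n/(q+1)<\sqrt q\,(q+1)$. So the sets $G_i$ satisfy the hypothesis of Theorem~\ref{thm:free} with $a=\lfloor\sqrt q\,(q+1)\rfloor$. By Proposition~\ref{prop:flats},
\begin{equation}\label{eq:plane}
h(3,k)\geq q^2+q+1\quad\text{whenever }k\geq3\sqrt q\,(q+1).
\end{equation}
For large $k$, the largest admissible power of two has order $k^{2/3}$, which gives the claim. The remaining values of $k$ are covered by decreasing $c$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:A}(c)]
Put
\[
x=k/r\geq1,\qquad p=\frac1{1+\sqrt x},\qquad n=\big\lfloor(1+\sqrt x)^{r/6}\big\rfloor,\qquad a=\lfloor r/3\rfloor,\qquad b=\lfloor k/3\rfloor.
\]
Bernoulli's inequality gives $(1-p)^{-x}=(1+1/\sqrt x)^x\geq1+\sqrt x$. Hence
\[
n^2p^{a+1}\leq n^2p^{r/3}\leq1
\qquad\text{and}\qquad
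n^2(1-p)^{b+1}\leq n^2(1-p)^{k/3}\leq1.
\]
Independently for each ordered pair $(i,j)$ of distinct elements of $[n]$, place $j$ in $F_i$ with probability $p$, and otherwise place it in $G_i$. Then $F_i\cup G_i=[n]\setminus i$. The probability that some $a+1$ of the sets $F_i$ have $a+1$ common elements is at most
\[
\binom n{a+1}^2p^{(a+1)^2}\leq\frac{(n^2p^{a+1})^{a+1}}{((a+1)!)^2}\leq\frac14.
\]
In the same way, the probability that some $b+1$ of the sets $G_i$ have $b+1$ common elements is at most $1/4$. Fix an outcome for which neither event occurs. By Theorem~\ref{thm:free}, the $F_i$ are flats of a matroid of rank at most $3a\leq r$, and the $G_i$ are flats of a matroid of rank at most $3b\leq k$. Proposition~\ref{prop:flats} gives $h(r,k)\geq n$.

For the last sentence of Theorem~\ref{thm:A}, note that $(1+\sqrt x)^2\geq\max(4,1+x)$. This gives $\binom{r+k}{r}\leq(4(1+x))^r\leq(1+\sqrt x)^{4r}$, and hence the stated lower bound when $r\geq3$. When $r=2$, it follows from (a). The stated upper bounds hold because $r+k-1$ and $\binom{r+k-2}{r-1}$ are both at most $\binom{r+k}{r}$, and because $\binom{2r-2}{r-1}\leq4^{r-1}$.
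\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:C}(ii)]
Put $a=\lfloor r/3\rfloor$ and $n=\lfloor d^{a/2}\rfloor$. Let $E$ consist of $[n]\times[d]$ together with $r$ further elements. For each ordered pair $(i,j)$ of distinct elements of $[n]$, choose $\chi(i,j)\in[d]$ uniformly and independently, and set
\[
H_i=\{(j,\chi(i,j))\mid j\neq i\}.
\]
The probability that $a+1$ given sets $H_i$ all contain $a+1$ given elements is either zero or $d^{-(a+1)^2}$. So the hypothesis of Theorem~\ref{thm:free} fails with probability at most
\[
\binom n{a+1}\binom{nd}{a+1}d^{-(a+1)^2}\leq\frac{(n^2d^{-a})^{a+1}}{((a+1)!)^2}\leq\frac14.
\]
For a suitable $\chi$, the $H_i$ are thus flats of a matroid on $E$ of rank at most $r$. This matroid is loopless, because no element lies in every $H_i$. By Lemma~\ref{lem:corank}, some tropical linear space of rank $r$ contains all the points $\be_{H_i}$.

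Consider the $n$ Veronese coordinates $x\mapsto x_{(j,1)}+\cdots+x_{(j,d)}$ for $j\in[n]$. At $\be_{H_i}$, the $i$-th of them is zero and all the others are one. The projection of the Veronese image to these coordinates has tropical rank $n$, so the image itself has tropical rank at least $n$.
\end{proof}

We end with an explicit instance in which the classical count fails for a realizable plane.

\begin{eg}
Take $q=81$ in \eqref{eq:plane}. Then $n=6643$ and we may take $k=2214$, so that $n=3k+1$. Let $\mu$ be the valuated matroid obtained from the projective plane over $\FF_{81}$ in Lemma~\ref{lem:corank}. It is realized over Puiseux series in characteristic three by perturbing the points of the plane generically to first order. The proof above gives a $\nu\in Dr(U_{n-k,n})$ such that $\trop(\nu)$ contains no translate of $\trop(\mu)$. By Remark~\ref{rem:realizable}, if $\nu'\in Dr(U_{n-k,n})$ is realizable over the same field as $\mu$, then $\trop(\nu')$ does contain such a translate. By Theorem~\ref{thm:A}(a), the space $\trop(\nu)$ still contains a translate of every tropical line with finite Pl\"ucker coordinates.
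\end{eg}

\end{document}
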